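\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\hyp}[2]{{}_3F_2\biggl[\genfrac{}{}{0pt}{}{#1}{#2};1\biggr]}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of the multiple Hahn bidiagonal factorization]{A short proof of the bidiagonal factorization of the multiple Hahn recurrence matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branquinho, Díaz, Foulquié-Moreno and Mañas wrote the recurrence matrix of the Hahn multiple orthogonal polynomials as a product of three bidiagonal matrices, whose entries involve ratios of ${}_3F_2$ series and are positive in a semi-band of parameters. This paper gives an elementary proof of their theorem. A discrete Mellin transform turns the polynomials into products of linear factors, and multiplication by $x$ into the difference operator $s\Delta$. The factor $s$ yields a right null vector of the recurrence matrix, the factor $\Delta$ yields a left null vector, and these two vectors determine the factorization. No contiguous relations are used, and the only hypergeometric identity quoted is the Chu--Vandermonde sum.
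\end{abstract}

\maketitle

\section{Introduction}

Consider a tetradiagonal Hessenberg matrix
\[
T=\begin{bmatrix}
b_0&1&0&0&\cdots\\
c_1&b_1&1&0&\cdots\\
d_2&c_2&b_2&1&\ddots\\
0&d_3&c_3&b_3&\ddots\\
\vdots&\ddots&\ddots&\ddots&\ddots
\end{bmatrix},
\]
with rows and columns numbered from $0$, and let $T_m$ be its leading $m\times m$ submatrix. The matrix studied here comes from the two Hahn weights
\[
w_i(x)=\frac{(\alpha_i+1)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!},\qquad x\in\{0,\dots,N\},\quad i\in\{1,2\},
\]
where $\alpha_1,\alpha_2,\beta>-1$ and $(a)_j=a(a+1)\cdots(a+j-1)$. For $\alpha_1-\alpha_2\notin\mathbb Z$ and $k\le N$, the step-line multiple orthogonal polynomial $B^{(k)}$ is the monic polynomial of degree $k$ that is orthogonal to all polynomials of degree less than $\lceil k/2\rceil$ with respect to $w_1$, and to all those of degree less than $\lfloor k/2\rfloor$ with respect to $w_2$. The entries of $T$ are the coefficients of the recurrence
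\begin{equation}\label{eq:rec}
xB^{(k)}=B^{(k+1)}+b_kB^{(k)}+c_kB^{(k-1)}+d_kB^{(k-2)},\qquad 0\le k<N.
\end{equation}
Terms with a negative index are always omitted. We are concerned with factorizations
\begin{equation}\label{eq:fact}
T_m=L_{1,m}L_{2,m}U_m,
\end{equation}
in which the factors are the leading $m\times m$ submatrices of
\[
L_1=\begin{bmatrix}1&&&\\a_2&1&&\\&a_5&1&\\&&\ddots&\ddots\end{bmatrix},\quad
L_2=\begin{bmatrix}1&&&\\a_3&1&&\\&a_6&1&\\&&\ddots&\ddots\end{bmatrix},\quad
U=\begin{bmatrix}a_1&1&&\\&a_4&1&\\&&a_7&\ddots\\&&&\ddots\end{bmatrix}.
\]

A factorization of this kind for the Jacobi--Piñeiro polynomials goes back to \cite{AKV}. Factorizations with positive entries lead to a Favard theorem and to Markov chains \cite{Osc}. In \cite{Darboux}, the entries $a_j$ were expressed through the values at the origin of the polynomials of types I and II.

In \cite{BDFM}, Branquinho, Díaz, Foulquié-Moreno and Mañas found the factorization for the Hahn weights, restated below as Theorem~\ref{thm:main}. Their proof reduces \eqref{eq:fact} to several rational identities and two contiguous relations for ${}_3F_2(1)$. The contiguous relations are checked with the Ebisu--Iwasaki algorithm, which involves products of up to five $2\times2$ matrices depending on five parameters.

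General constructions of the factors, by Gauss--Borel factorization and Christoffel transformations, were later given in \cite{BDFLM,BFM}. The paper \cite{BFM} returns to the Hahn case and, for two weights, relies on hypergeometric results from \cite{BDFM,HahnI}. On that route the ${}_3F_2$ series enter as values of the type I polynomials, which were expressed in \cite{HahnI} as Kampé de Fériet double series. A simpler expression for these polynomials was obtained in \cite{BDFMW}, where it is connected to the double series by a transformation of Kummer and a reduction formula of Rakha and Rathie.

In this paper we derive the factorization directly from the orthogonality conditions. Each $a_j$ is obtained as a quotient, so the sums that give $b_k$ and $c_k$ never have to be verified. The argument needs no contiguous relations, no Christoffel transformations and no formula for the type I polynomials, and it can be checked by hand.

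Three ingredients are borrowed, and we prove each of them in the form needed. The discrete Mellin transform was applied to the multiple Hahn polynomials in \cite{BDFMW}. Lemma~\ref{lem:null} is a version of the formulas of \cite{Darboux}. Lemma~\ref{lem:rod} is the Rodrigues formula for the ordinary Hahn polynomials \cite[\S9.5]{KLS}, written in other parameters. We also note that rational Newton bases are used in \cite{Manas} to factor Jacobi-type recurrences. The simplification rests on two observations. First, a left null vector of $T$ is obtained by interpolating a periodic function. Second, the interpolation coefficients are Rodrigues expressions, and these give exactly the ${}_3F_2$ series of the theorem.

\section{Bidiagonal factorization in the multiple Hahn case}

Throughout, $\Delta f(s)=f(s+1)-f(s)$, and we write
\[
p=\alpha_1+\beta,\qquad q=\alpha_2+\beta,\qquad \delta=\alpha_2-\alpha_1 .
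\]
In formulas indexed by $k\ge0$ we put $n=\lfloor k/2\rfloor$ and $r=\lceil k/2\rceil$, so that $k=n+r$.

Arvesú, Coussement and Van Assche \cite[\S4.5]{ACV} showed that \eqref{eq:rec} holds with
\begin{equation}\label{eq:bcd}
b_k=\mathsf A_k+\mathsf A'_k+\mathsf D_k+\mathsf C_{k+2},\qquad
c_k=(\mathsf A_k+\mathsf A'_k+\mathsf D_k)\mathsf C_{k+1}+\mathsf A_k\mathsf B_k,\qquad
d_k=\mathsf A_k\mathsf B_k\mathsf C_k .
\end{equation}
Here, with $(\alpha,\alpha')=(\alpha_1,\alpha_2)$ for even $k$ and $(\alpha,\alpha')=(\alpha_2,\alpha_1)$ for odd $k$,
{\small
\begin{gather*}
\mathsf A_k=\frac{n(k+\beta)(k+\alpha'+\beta)(N+n+\alpha+\beta+1)}{(k+r+\alpha'+\beta)(k+n+\alpha+\beta)_2},\qquad
\mathsf A'_k=\frac{r(k+\beta)(k+\alpha+\beta+1)(N+r+\alpha'+\beta+1)}{(k+n+\alpha+\beta+1)(k+r+\alpha'+\beta)_2},\\
\mathsf B_k=\frac{(n+\alpha-\alpha')(k+\alpha+\beta)(k+\beta-1)(N-k+1)}{(k+r+\alpha'+\beta-1)(k+n+\alpha+\beta-1)_2},\qquad
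\mathsf C_k=\frac{(n+\alpha)(k+p-1)(k+q-1)(N-k+2)}{(k+r+\alpha'+\beta-2)(k+n+\alpha+\beta-2)_2},\\
\mathsf D_k=\frac{nr(k+\beta)}{(k+n+\alpha+\beta+1)(k+r+\alpha'+\beta)}.
\end{gather*}}%
These formulas define $T$ for all $k$ and for general values of the parameters. The only feature of them that we shall use is that they are rational in $(\alpha_1,\alpha_2,\beta,N)$.

The series that appear in the factorization are
\[
F_k=\hyp{-n,\ -N,\ \delta-n}{1-k,\ q+r+1}
=\sum_{j=0}^{n}\frac{(-n)_j(-N)_j(\delta-n)_j}{j!\,(1-k)_j(q+r+1)_j}.
\]

\begin{teo}[{\cite[Theorem 2.1]{BDFM}}]\label{thm:main}
For every $m\ge1$, the matrix with coefficients \eqref{eq:bcd} satisfies \eqref{eq:fact}, as an identity of rational functions of $(\alpha_1,\alpha_2,\beta,N)$, with
\begin{equation}\label{eq:a}
\left\{\begin{aligned}
a_{6n+1}&=\frac{(N-2n)(\alpha_1+n+1)(p+2n+1)(q+2n+1)}{(p+3n+1)_2(q+3n+1)},\\
a_{6n+4}&=\frac{(N-2n-1)(\alpha_2+n+1)(p+2n+2)(q+2n+2)}{(p+3n+3)(q+3n+2)_2},\\
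a_{6n+2}&=\frac{(n)_n}{(n+1)_n}\,\frac{(N-2n)(\beta+2n+1)(n+\delta)(q+n+1)}{(p+3n+2)(q+3n+1)_2}\,\frac{F_{2n}}{F_{2n+1}},\\
a_{6n+5}&=\frac{n+1}{2n+1}\,\frac{(N-2n-1)(\beta+2n+2)(n+1-\delta)(p+N+n+2)}{(p+3n+3)_2(q+3n+3)}\,\frac{F_{2n+1}}{F_{2n+2}},\\
a_{6n+3}&=\frac{(2n+1)(\beta+2n+1)(p+2n+2)(q+2n+2)}{(p+3n+2)_2(q+3n+2)}\,\frac{F_{2n+2}}{F_{2n+1}},\\
a_{6n+6}&=\frac{2(n+1)(\beta+2n+2)(p+2n+3)(q+2n+3)(q+N+n+2)}{(p+3n+4)(q+3n+3)_2(q+n+2)}\,\frac{F_{2n+3}}{F_{2n+2}}.
\end{aligned}\right.
\end{equation}
If $N$ is a positive integer, $\alpha_1,\alpha_2,\beta>-1$ and $-1<\alpha_1-\alpha_2<0$, then $a_1,\dots,a_{3N}$ are positive.
\end{teo}

Thus the factorization is positive for all $m\le N$. For $m=N+1$ every entry is positive except the last one, $a_{3N+1}$, which is zero by \eqref{eq:a}.

The proof uses two lemmas. The first recovers the factors of any tetradiagonal Hessenberg matrix from its lowest diagonal and two null vectors.

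\begin{lemma}\label{lem:null}
Let $u=(u_0,\dots,u_m,0,\dots)^\top$ and $v=(v_0,\dots,v_m,0,\dots)$, with $u_kv_k\ne0$ for $k\le m$. Suppose that $(Tu)_k=0$ for $k<m$ and $(vT)_k=0$ for $k<m-1$. Then \eqref{eq:fact} holds with
\[
a_{3k+1}=-\frac{u_{k+1}}{u_k},\quad a_{3k+2}=-\frac{v_k}{v_{k+1}}\quad(k<m),\qquad
a_{3k+3}=\frac{d_{k+2}}{a_{3k+1}a_{3k+5}}\quad(k<m-1).
\]
\end{lemma}

\begin{proof}
Set the remaining $a_j$ equal to zero and let $E=T-L_1L_2U$. The leading $m\times m$ submatrix of $E$ is $T_m-L_{1,m}L_{2,m}U_m$. The superdiagonal of $E$ vanishes, and $E_{k+2,k}=d_{k+2}-a_{3k+5}a_{3k+3}a_{3k+1}=0$ for $k<m-1$. By construction, $(Uu)_k=(vL_1)_k=0$ for $k<m$. Since $L_1L_2$ is lower triangular and $L_2U$ is tridiagonal, we get
\begin{align*}
0=(Eu)_k&=E_{k,k-1}u_{k-1}+E_{k,k}u_k, & k&<m,\\
0=(vE)_k&=v_kE_{k,k}+v_{k+1}E_{k+1,k}, & k&<m-1.
\end{align*}
Used alternately, these equations show that $E_{0,0},E_{1,0},E_{1,1},E_{2,1},\dots,E_{m-1,m-1}$ vanish.
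\end{proof}

The second lemma is the source of the ${}_3F_2$ series.

\begin{lemma}[Rodrigues formula]\label{lem:rod}
For integers $M\ge0$ and $r\ge n\ge0$, and with $\Delta$ acting on $y$,
\[
(-\Delta)^n\frac1{(y+r+\gamma)_M(y)_r}
=\frac{(r)_n(\gamma-n+1)_n}{(y+r+\gamma)_{M+n}(y)_{r+n}}\;
\hyp{-n,\ 1-n-r-M,\ 1-n-r-y}{1-n-r,\ \gamma-n+1},
\]
where the series is summed over $0\le j\le n$.
\end{lemma}

\begin{proof}
Put $t=y+r+\gamma$, $\mu=M+r$ and
\[
f_{n,i}=\frac{(r)_i(\gamma-i+1)_i}{(t)_{M+n}(y)_{r+i}}.
\]
The identity $(t+a)(y+b)-ty=(a+b)(y+b)+b(t-y-b)$, with $a=M+n$ and $b=r+i$, gives
\[
-\Delta f_{n,i}=(\mu+n+i)f_{n+1,i}+f_{n+1,i+1}.
\]
By Pascal's rule and $i\binom ni=(n+1-i)\binom n{i-1}$, we have $(\mu+n+i)\binom ni+(\mu+i-1)\binom n{i-1}=(\mu+n)\binom{n+1}i$. Induction on $n$ therefore yields
\[
(-\Delta)^nf_{0,0}=\sum_{i=0}^n\binom ni(\mu+i)_{n-i}f_{n,i}
=f_{n,n}\sum_{j=0}^n\binom nj\frac{(\mu+n-j)_j(y+r+n-j)_j}{(r+n-j)_j(\gamma-n+1)_j},
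\]
where $j=n-i$. Now use $\binom nj=(-1)^j(-n)_j/j!$ and $(a-j)_j=(-1)^j(1-a)_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with positivity, so let $0<\delta<1$. For $1\le j\le n$, each of $(-n)_j$, $(\delta-n)_j$ and $(1-k)_j$ has sign $(-1)^j$, the factor $(-N)_j$ has that sign or vanishes, and $(q+r+1)_j>0$. Hence $F_k\ge1$. Since $p,q>-2$, all other factors of $a_1,\dots,a_{3N}$ are positive, except possibly $p+1$ and $q+1$. These occur only in $a_1$ and $a_2$, where they cancel.

Now fix $m$. Both sides of \eqref{eq:fact} are rational in the parameters, so it is enough to prove it for all integers $N>m$ and all $(\alpha_1,\alpha_2,\beta)$ in the open set given by $\alpha_1,\beta>0$ and $0<\delta<1$. Define the distinct positive nodes
\[
s_{2i}=\alpha_1+i+1,\qquad s_{2i+1}=\alpha_2+i+1,\qquad i\ge0,
\]
and put $z_j=s_j+\beta$. We shall use repeatedly that $s_j+1=s_{j+2}$ and $z_j+k=z_{j+2k}$.

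\step{Step 1: the transform.} For a polynomial $f$, let
\[
\widehat f(s)=\sum_{x=0}^Nf(x)\,\frac{(s)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!}.
\]
This is a polynomial in $s$ of degree at most $N$. Let $P_k$ be the transform of $B^{(k)}$. Since $x(s)_x=s\Delta(s)_x$, the recurrence \eqref{eq:rec} becomes
\begin{equation}\label{eq:sDelta}
s\,\Delta P_k=P_{k+1}+b_kP_k+c_kP_{k-1}+d_kP_{k-2},\qquad k\le m.
\end{equation}
Since $(s+i)_x=(s)_x(s+x)_i/(s)_i$, the orthogonality conditions say that $P_k$ vanishes at $s_0,\dots,s_{k-1}$. The Chu--Vandermonde sum $\sum_{i=0}^l\frac{(a)_i(b)_{l-i}}{i!\,(l-i)!}=\frac{(a+b)_l}{l!}$ shows that the transform of $(x-N)_j$ is
\[
\frac{(-1)^j(\beta+1)_j}{(N-j)!}\,(s+\beta+j+1)_{N-j}.
\]
Expand the monic polynomial $B^{(k)}$ in the basis $(x-N)_j$, $j\le k$. It follows that $P_k$ is divisible by $(s+\beta+k+1)_{N-k}$ and that $P_k(-\beta-k)=(-1)^k(\beta+1)_k$. We now know $N$ zeros of $P_k$ and one further value, so
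\begin{equation}\label{eq:P}
P_k(s)=h_k\,(s+\beta+k+1)_{N-k}\prod_{j<k}(s-s_j),\qquad
h_k=\frac{(\beta+1)_k}{(N-k)!\,\prod_{j=2k}^{3k-1}z_j}.
\end{equation}
In particular, the matrix $\bigl(P_k(s_j)\bigr)$ is triangular with nonzero diagonal.

\step{Step 2: the two null vectors.} Setting $s=0$ in \eqref{eq:sDelta} shows that the nonzero numbers
\begin{equation}\label{eq:u}
u_k=P_k(0)=(-1)^kh_k\,(\beta+k+1)_{N-k}\,s_0\cdots s_{k-1}
\end{equation}
satisfy $(Tu)_k=0$ for $k<m$.

By triangularity, there is a unique combination $V=\sum_{k=0}^mv_kP_k$ that takes the values $1,0,1,0,\dots$ at $s_0,s_1,\dots,s_m$. As $s_j+1=s_{j+2}$, the polynomial $\Delta V$ vanishes at $s_0,\dots,s_{m-2}$. By \eqref{eq:sDelta} we have $s\Delta V=\sum_k(vT)_kP_k$, so triangularity gives $(vT)_k=0$ for $k<m-1$.

\step{Step 3: the value of $v_k$.} Divide $V$ by $(s+\beta+k)_{N-k+1}$ and apply the divided difference
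\[
f\longmapsto\sum_{j=0}^k\frac{f(s_j)}{\prod_{l\le k,\ l\ne j}(s_j-s_l)},
\]
which annihilates polynomials of degree less than $k$. By \eqref{eq:P}, the quotient $P_j/(s+\beta+k)_{N-k+1}$ is a polynomial of degree $k-1$ if $j<k$, and it vanishes at $s_0,\dots,s_k$ if $j>k$. For $j=k$ only the node $s_k$ contributes. The result is therefore $v_kh_k/(s_k+\beta+k)=v_kh_k/z_{3k}$.

We compute the same number from the values of $V$. Only the even nodes $s_0,s_0+1,\dots,s_0+n$ contribute, and the divided difference at these nodes is $\Delta^n/n!$. The $r$ odd nodes supply the factor $(s-\alpha_2-r)_r$ in the denominator. Hence
\[
\frac{v_kh_k}{z_{3k}}=\frac1{n!}\,\Delta^n\frac1{(s+\beta+k)_{N-k+1}(s-\alpha_2-r)_r}\bigg|_{s=\alpha_1+1}.
\]
Apply Lemma~\ref{lem:rod} with $y=s-\alpha_2-r$, $\gamma=q+k$ and $M=N-k+1$. At $s=\alpha_1+1$ the series is $F_k$, and $(y)_{r+n}=(-1)^r(\delta)_r(1-\delta)_n$. Thus
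\begin{equation}\label{eq:v}
v_k=(-1)^k\,\frac{z_{3k}}{h_k}\,g_kF_k,\qquad
g_k=\frac{(r)_n(q+r+1)_n}{n!\,(p+k+1)_{N-r+1}(\delta)_r(1-\delta)_n}.
\end{equation}
In particular $v_k\neq0$, so Lemma~\ref{lem:null} applies. It remains to cancel common factors in its three quotients.

\step{Step 4: the entries.} Evaluate \eqref{eq:sDelta}, with $k+2$ in place of $k$, at $s=s_k$. One term survives on each side, and \eqref{eq:P} gives
\begin{equation}\label{eq:d}
d_{k+2}=\frac{s_kP_{k+2}(s_k+1)}{P_k(s_k)}=\frac{h_{k+2}}{h_k}\,\frac{s_k\,\sigma_k}{z_{3k+2}z_{3k+4}z_{3k+6}},\qquad
\sigma_k=(s_k-\alpha_1)(s_k-\alpha_2)(z_k+N+1).
\end{equation}
From the definitions of $h_k$ and $g_k$,
\[
\frac{h_{k+1}}{h_k}=\frac{(N-k)(\beta+k+1)z_{2k}z_{2k+1}}{z_{3k}z_{3k+1}z_{3k+2}},\qquad
\frac{g_k}{g_{k+1}}=\frac{\rho_k}{z_{2k}z_{2k+1}},
\]
where
\[
\rho_{2n}=\frac{(n)_n}{(n+1)_n}(n+\delta)(q+n+1),\qquad
\rho_{2n+1}=\frac{n+1}{2n+1}(n+1-\delta)(p+N+n+2).
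\]
Inserting \eqref{eq:u}, \eqref{eq:v} and \eqref{eq:d} into Lemma~\ref{lem:null}, we obtain
\begin{align*}
a_{3k+1}&=\frac{h_{k+1}}{h_k}\,\frac{s_k}{\beta+k+1}
=\frac{(N-k)\,s_k\,z_{2k}z_{2k+1}}{z_{3k}z_{3k+1}z_{3k+2}},\\
a_{3k+2}&=\frac{h_{k+1}}{h_k}\,\frac{z_{3k}}{z_{3k+3}}\,\frac{g_kF_k}{g_{k+1}F_{k+1}}
=\frac{(N-k)(\beta+k+1)\,\rho_k}{z_{3k+1}z_{3k+2}z_{3k+3}}\,\frac{F_k}{F_{k+1}},\\
a_{3k+3}&=\frac{d_{k+2}}{a_{3k+1}a_{3k+5}}
=\frac{(\beta+k+1)\,z_{2k+2}z_{2k+3}}{z_{3k+2}z_{3k+3}z_{3k+4}}\,\frac{\sigma_k}{\rho_{k+1}}\,\frac{F_{k+2}}{F_{k+1}}.
\end{align*}
Finally, $z_{2i}=p+i+1$ and $z_{2i+1}=q+i+1$, while
\[
\frac{\sigma_{2n}}{\rho_{2n+1}}=2n+1,\qquad
\frac{\sigma_{2n+1}}{\rho_{2n+2}}=\frac{2(n+1)(q+N+n+2)}{q+n+2}.
\]
So the three formulas, for $k=2n$ and $k=2n+1$, are the six formulas \eqref{eq:a}.
\end{proof}

\begin{rem}
In the arXiv version of \cite{BDFM}, the term $\mathsf C_{2m+2}$ of $b_{2m}$ is printed as $C(m,m+1,\alpha_1,\alpha_2,\beta,N)$. This is a misprint for $C(m+1,m+1,\alpha_1,\alpha_2,\beta,N)$, which is the form used in the Jacobi--Piñeiro formulas of that paper. The corrected form gives $b_0=N(\alpha_1+1)/(p+2)$, the mean of $w_1$, as it must.
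\end{rem}

\begin{rem}
In \cite[\S3]{BDFM}, the factorizations for the descendants of the Hahn family in the multiple Askey scheme are deduced from \eqref{eq:a} by taking limits. The limit to the Meixner polynomials of the first kind leaves the range of parameters in which the Hahn weights are defined. Since Theorem~\ref{thm:main} has been proved as a rational identity, it covers those parameters as well.
\end{rem}

\section*{Conclusions and outlook}

The outer factors of the multiple Hahn recurrence matrix correspond to the two factors of the operator $s\Delta$. Evaluation at $s=0$ gives $U$, whose entries are therefore ratios of linear factors. Interpolation of a periodic sequence gives $L_1$, and the ${}_3F_2$ series in its entries are ordinary Hahn polynomials produced by their Rodrigues formula. The lowest diagonal of $T$ then fixes $L_2$.

Steps 1 and 2 carry over to more than two weights, with one periodic sequence for each weight. In that setting the lower factors involve determinants formed from several left null vectors, as in \cite{BFM}. It would be interesting to know whether those determinants can be evaluated as briefly.

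\begin{thebibliography}{99}

\bibitem{AKV} A. Aptekarev, V. Kaliaguine, and J. Van Iseghem, \emph{The genetic sums' representation for the moments of a system of Stieltjes functions and its application}, Constr. Approx. \textbf{16} (2000), 487--524.

\bibitem{ACV} J. Arvesú, J. Coussement, and W. Van Assche, \emph{Some discrete multiple orthogonal polynomials}, J. Comput. Appl. Math. \textbf{153} (2003), 19--45.

\bibitem{BDFLM} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, H. Lima, and M. Mañas, \emph{Bidiagonal matrix factorisations related to multiple orthogonal polynomials}, arXiv:2412.03694.

\bibitem{HahnI} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, and M. Mañas, \emph{Hahn multiple orthogonal polynomials of type I: Hypergeometrical expressions}, arXiv:2212.11923.

\bibitem{BDFM} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of the recurrence matrix for the Hahn multiple orthogonal polynomials}, arXiv:2308.01288.

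\bibitem{BDFMW} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, M. Mañas, and T. Wolfs, \emph{Integral and hypergeometric representations for multiple orthogonal polynomials}, arXiv:2407.15001.

\bibitem{Osc} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Oscillatory banded Hessenberg matrices, multiple orthogonal polynomials and random walks}, arXiv:2203.13578.

\bibitem{Darboux} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of tetradiagonal matrices and Darboux transformations}, arXiv:2210.10727.

\bibitem{BFM} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of banded recursion matrices for mixed-type multiple orthogonal polynomials}, arXiv:2603.21345.

\bibitem{KLS} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, Berlin, 2010.

\bibitem{Manas} M. Mañas, \emph{Markov chains for mixed-type Chebyshev and Jacobi systems}, arXiv:2612.00598.

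\end{thebibliography}

\end{document}
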